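\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Act}{\mathcal{A}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\medskip\noindent$\bullet$\ \emph{#1.}}
\DeclareMathOperator{\Div}{div}
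\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Ent}{Ent}

\title[Factorization of entropy minimizers]{Factorization of entropy minimizers under marginal and endpoint constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We minimize the relative entropy among path measures with a given endpoint law and given marginals on a closed set of times $\TT\subset[0,1]$. The density of the solution is expected to be the exponential of a function of the endpoints plus an additive functional only charging $\TT$. Baradat and L\'eonard proved this for finite $\TT$. We prove it for every $\TT\neq[0,1]$. For $\TT=[0,1]$, we show that it can fail even with a Brownian reference measure, and that it holds under a positivity condition at four times.

For the incompressible Br\"odinger problem on the torus, we identify the additive functional. The pressure, known so far as a distribution, is an integrable function of class $L^2_{\rm loc}((0,1);W^{1,1})$, and the additive functional is its integral along the path. The only assumption is that the problem has a solution.
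\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the shape of the path measures which minimize the relative entropy
\[
H(Q|R):=E_Q\Big[\log\frac{\mathrm dQ}{\mathrm dR}\Big]
\]
with respect to a reference measure $R$, when some time marginals and the joint law of the endpoints are prescribed:
\begin{equation}\label{pb}
H(Q|R)\to\min;\qquad Q_t=\mu_t,\ \forall t\in\TT,\qquad Q_{0,1}=\pi.
\end{equation}
Since $t\mapsto Q_t$ is continuous and $\pi$ determines $Q_0$ and $Q_1$, we assume that $\TT\subset[0,1]$ is closed and contains $0$ and $1$. A \emph{competitor} is a probability measure with finite entropy which satisfies the constraints. If there is one, then \eqref{pb} has a unique solution $P$, see \cite[Proposition 5.2]{BL}.

\subsection*{Br\"odinger problem}
In Schr\"odinger's problem \cite{Sch,Leo}, only $Q_0$ and $Q_1$ are given, and the solution is classically of the form $f(X_0)g(X_1)R$. Arnaudon, Cruzeiro, L\'eonard and Zambrini \cite{ACLZ} introduced \eqref{pb} as an entropic version of Brenier's model for incompressible fluids \cite{Bre89}. In their main example, the Br\"odinger problem, $R$ is the reversible Brownian motion on the torus $\Td$ and $\mu_t=\Leb$ for all $t\in[0,1]$. The expected analogue of Schr\"odinger's product formula is
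\begin{equation}\label{fact}
\frac{\mathrm dP}{\mathrm dR}=\exp\Big(\eta(X_0,X_1)+A([0,1])\Big),
\end{equation}
where $A$ is an additive functional only charging $\TT$. In the incompressible case, $A(I)$ should be $\int_Ip(t,X_t)\dd t$, where $p$ is the pressure.

Baradat and L\'eonard \cite{BL} proved \eqref{fact} for irreducible $R$ in two situations: when $R$ is Markov and the endpoint constraint is absent (Theorem 4.5 there), and when $R$ is reciprocal and $\TT$ is finite (Theorem 5.4). They left open the general case, including the Br\"odinger problem itself. They also asked whether \eqref{fact} holds for any pair of reciprocal measures $P\ll R$, and announced a proof when $R$ is Markov, irreducible and equivalent to $P$ (Remark 5.5).

The dynamics of $P$ is computed in \cite{ACLZ} under the assumption that $p$ is a regular function. Baradat \cite{Bar} proved that $p$ exists as a distribution. To our knowledge, no further regularity has been obtained; see \cite{CP} for a recent account. In Brenier's model, $\nabla p$ is a measure \cite{Bre99}, and $p\in L^2_{\rm loc}((0,1);BV)$ by a theorem of Ambrosio and Figalli \cite{AF}.

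\subsection*{Aim of this paper}
We determine the sets $\TT$ for which \eqref{fact} always holds, and we make it explicit for the Br\"odinger problem. Let $R$ be reciprocal and irreducible.
\begin{enumerate}[(i)]
\item If $\TT\neq[0,1]$, then \eqref{fact} holds for all data admitting a competitor. If $\TT=[0,1]$, it holds provided that the law of some competitor at four distinct times dominates the product of its marginals (Theorem \ref{thm:general}).
\item If $\TT=[0,1]$, then \eqref{fact} can fail, even for Brownian motion on the circle (Proposition \ref{prop:counter}). This also answers the question on reciprocal measures in the negative.
\item Whenever the Br\"odinger problem has a solution, this solution is given by
\[
\frac{\mathrm dP}{\mathrm dR}=\exp\Big(\eta(X_0,X_1)+\int_0^1p(t,X_t)\dd t\Big),
\]
with $\eta\in L^1(\pi)$ and $p\in L^1((0,1)\times\Td)\cap L^2_{\rm loc}((0,1);W^{1,1}(\Td))$. This form characterizes $P$ among competitors (Theorem \ref{thm:bro}).
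\end{enumerate}
We do not claim that the four-time condition in (i) is necessary, nor that the regularity in (iii) is optimal.

\subsection*{Notation}
The state space $\XX$ is Polish, $\Omega=C([0,1];\XX)$ and $(X_t)$ is the canonical process. For $I\subset[0,1]$, we set $X_I=(X_t)_{t\in I}$ and $\FF_I=\sigma(X_I)$. Measurability is understood up to $R$-negligible sets. The law of $(X_{t_1},\dots,X_{t_k})$ under $Q$ is $Q_{t_1,\dots,t_k}$, the symbol $\sim$ denotes equivalence of measures, and $D:=\mathrm dP/\mathrm dR$.

All path measures are probability measures. The unbounded $R$ allowed in \cite{BL} reduce to this case: replace $R$ by $f(X_0)R$, where $f>0$ and $fR_0\geq\mu_0/2$ is a probability measure. The solution is unchanged and $f$ is absorbed by $\eta$.

\subsection*{Outline of the paper}
In Section \ref{sec:rec}, we view a reciprocal measure as a Markov field on a circle, and we cut the circle open by conditioning. This gives \eqref{fact} for reciprocal measures which are positive at four times. Section \ref{sec:min} contains the application to \eqref{pb} and the counterexamples. Section \ref{sec:inc} is devoted to the pressure and is essentially independent of the previous ones. Two technical lemmas are proved in the appendices.

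\section{Dominated reciprocal measures}\label{sec:rec}

\subsection*{Basic definitions}
We follow \cite{LRZ,BL}.

\begin{definition}
A path measure $Q$ is \emph{reciprocal} if for all $0\le s<u\le1$, the $\sigma$-fields $\FF_{[s,u]}$ and $\FF_{[0,s]\cup[u,1]}$ are independent given $(X_s,X_u)$. It is \emph{irreducible} if $Q_{s,u,t}\sim Q_s\otimes Q_u\otimes Q_t$ for all $s<u<t$.
\end{definition}

If $R$ is reciprocal and irreducible, then for all $t_1<\dots<t_k$,
\begin{equation}\label{tensor}
R_{t_1,\dots,t_k}\sim R_{t_1}\otimes\dots\otimes R_{t_k}.
\end{equation}
This follows by induction, since the law of $X_{t_{k+1}}$ given $X_{t_1},\dots,X_{t_k}$ only depends on $(X_{t_1},X_{t_k})$ \cite[Lemma 3.8]{BL}.

\begin{definition}
An \emph{additive functional} assigns to each finite union of intervals $I$ an $\FF_I$-measurable function $A(I):\Omega\to[-\infty,\infty)$, with $A(\emptyset)=0$ and $A(I\cup I')=A(I)+A(I')$ for disjoint $I,I'$. It \emph{only charges} $\TT$ if $A(I)=0$ whenever $I\cap\TT=\emptyset$.
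\end{definition}

Additivity is required everywhere on $\Omega$. By Lemma \ref{lem:versions}, it is enough to check it almost everywhere for each pair $I,I'$.

\subsection*{A lemma on Markov measures}
Let $\pp\ll\rr$ be the laws of two Markov processes indexed by a totally ordered set. For $s\le t$, call $G_{s,t}$ the density of $\pp$ with respect to $\rr$ on $\FF_{[s,t]}$, and $g_t:=G_{t,t}$. Under both measures, the past and the future of $t$ are independent given $X_t$. Hence, with the convention $c/0=0$,
\begin{equation}\label{glue}
G_{s,u}=\frac{G_{s,t}\,G_{t,u}}{g_t}\qquad\rr\text{-a.e.},\quad s\le t\le u,
\end{equation}
see \cite[Lemma 2.9]{BL}. The next lemma is a variant of the construction in \cite[Theorem 4.5]{BL}. We prove it in the form that we need.

\begin{lemma}\label{lem:markov}
Let $\pp\ll\rr$ be Markov measures on $C([a,b];\XX)$, with $\rr$ irreducible. If $\mathrm d\pp/\mathrm d\rr$ is $\FF_S$-measurable for a nonempty closed set $S\subset[a,b]$, then $\mathrm d\pp/\mathrm d\rr=\exp A([a,b])$ for an additive functional $A$ only charging $S$.
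\end{lemma}

\begin{proof}
By the Markov property of $\rr$, $G_{s,t}$ is $\FF_{S\cap[s,t]}$-measurable for $s\le t$ in $S$. Call \emph{gap} an interval $(t,t')$ disjoint from $S$ with $t<t'$ in $S$. For a gap, $G_{t,t'}$ is a function of $(X_t,X_{t'})$. If $t<u<t'$, then $G_{t,u}$ is a function of $(X_t,X_u)$ and $G_{u,t'}$ is a function of $(X_u,X_{t'})$. By irreducibility, the identity $G_{t,t'}=G_{t,u}G_{u,t'}/g_u$ holds $\rr_t\otimes\rr_u\otimes\rr_{t'}$-a.e. Freezing $X_u$ at a generic point where $g_u>0$, we attach to the gap two finite nonnegative functions $\varphi,\psi$ such that
\[
G_{t,t'}=\varphi(X_t)\psi(X_{t'}).
\]

Let $I$ be an interval. If $I\cap S=\emptyset$, set $m(I):=1$. Otherwise, let $s:=\inf(I\cap S)$, $t:=\sup(I\cap S)$ and $m(I):=m_-(I)\,G_{s,t}\,m_+(I)$, where
\[
m_-(I):=\begin{cases}1/g_s&\text{if }s\notin I,\\ \psi(X_s)/g_s&\text{if $s\in I$ is the right end of a gap},\\1&\text{otherwise},\end{cases}
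\]
\[
m_+(I):=\begin{cases}1/g_t&\text{if }t\notin I,\\ \varphi(X_t)/g_t&\text{if $t\in I$ is the left end of a gap},\\1&\text{otherwise}.\end{cases}
\]
Then $m(I)$ only depends on the set $I\cap S$. It is $\FF_{I\cap S}$-measurable by continuity of the paths, and $m([a,b])=\mathrm d\pp/\mathrm d\rr$.

Let $I<I'$ be adjacent disjoint intervals which both meet $S$, and set $t:=\sup(I\cap S)$, $t':=\inf(I'\cap S)$. If $t<t'$, then $(t,t')$ is a gap, $t\in I$, $t'\in I'$, and $m_+(I)m_-(I')=G_{t,t'}/(g_tg_{t'})$. If $t=t'$, this point belongs to exactly one of the two intervals, and it is an accumulation point of $S$ from the side of the other one. Thus $m_+(I)m_-(I')=1/g_t$. In both cases, \eqref{glue} gives $m(I\cup I')=m(I)m(I')$ a.e. We define $A$ by summing $\log m$ over connected components.
\end{proof}

\subsection*{Opening the circle}
Fix $0<t_1<t_2<t_3<t_4<1$, with indices taken modulo $4$. These times define four arcs: $\alpha_i:=[t_i,t_{i+1}]$ for $i\le3$, and $\alpha_4:=[t_4,1]\cup[0,t_1]$. We order $\alpha_4$ by running through $[t_4,1]$ first, so that $0$ is the successor of $1$. Our positivity condition is
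\begin{equation}\label{four}
Q_{t_1,t_2,t_3,t_4}\sim Q_{t_1}\otimes Q_{t_2}\otimes Q_{t_3}\otimes Q_{t_4}.
\end{equation}
We denote by $Q^{i,z}$ the law of $X_{\alpha_i}$ under $Q(\,\cdot\,|X_{t_{i+2}}=z)$.

\begin{lemma}\label{lem:open}
Let $Q$ be reciprocal and satisfy \eqref{four}. The density in \eqref{four} is of the form $\prod_ik_i(x_i,x_{i+1})$ with $0<k_i<\infty$. Moreover, for each $i$ and $Q_{t_{i+2}}$-almost every $z$:
\begin{enumerate}[(a)]
\item Given $(X_{t_i},X_{t_{i+1}})$, the path $X_{\alpha_i}$ has the same law under $Q^{i,z}$ as under $Q$. Under $Q^{i,z}$, this pair has a density $f_z(x_i)k_i(x_i,x_{i+1})\tilde f_z(x_{i+1})$ with respect to $Q_{t_i}\otimes Q_{t_{i+1}}$, where $0<f_z,\tilde f_z<\infty$. In particular, $Q^{i,z}\sim Q$ on $\FF_{\alpha_i}$.
\item $Q^{i,z}$ is Markov along $\alpha_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is the Hammersley--Clifford theorem on a cycle of length four, see \cite{Gri}. Let $\ell(x)$ be the logarithm of the density. For $y\in\XX^4$, let $\sigma_i$ be the operator which substitutes $y_i$ for $x_i$. Opposite variables are independent given the other two. Hence, for almost every $(x,y)$,
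\[
\ell=(\sigma_1+\sigma_3-\sigma_1\sigma_3)\ell\qquad\text{and}\qquad\ell=(\sigma_2+\sigma_4-\sigma_2\sigma_4)\ell.
\]
By Fubini's theorem, for almost every $y$ we may insert the second identity in the first. Each resulting term depends on at most two variables, which are neighbours.

The first part of (a) is the reciprocal property. The second one follows by setting $x_{i+2}=z$ in the density and integrating out $x_{i+3}$.

Fix $t\in\alpha_i$. The reciprocal property at the times $t$ and $t_{i+2}$ shows that $Q^{i,z'}$ has the Markov property at $t$ for almost every $z'$. The exceptional set may depend on $t$. However, if $z$ and $z'$ both satisfy (a), then $\mathrm dQ^{i,z}/\mathrm dQ^{i,z'}$ is a function of $X_{t_i}$ times a function of $X_{t_{i+1}}$. Such a density preserves the Markov property at $t$. So every $z$ satisfying (a) satisfies (b).
\end{proof}

\subsection*{Density of a reciprocal process}

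\begin{theorem}\label{thm:rec}
Let $R$ be reciprocal and irreducible. Let $P\ll R$ be reciprocal and satisfy \eqref{four} for some choice of the four times. Then \eqref{fact} holds for an additive functional $A$ and a measurable function $\eta:\XX^2\to[-\infty,\infty)$.
\end{theorem}

\begin{proof}
By \eqref{tensor}, Lemma \ref{lem:open} applies to $R$ as well as to $P$. For each $i$, choose $z_i$ for which its conclusions hold for both measures, and set $G^i:=\mathrm dP^{i,z_i}/\mathrm dR^{i,z_i}$. This function is defined $R$-a.e.

Under a reciprocal measure, the four pieces $X_{\alpha_i}$ are independent given $X_{t_1},\dots,X_{t_4}$, and the conditional law of each piece only depends on its two endpoints. Let $B_i$ be the density of this conditional law for $P$ with respect to that for $R$. Set $d_i:=\mathrm dP_{t_i}/\mathrm dR_{t_i}$ and $h_i:=k_i^P/k_i^R$. On the event where all the $d_i(X_{t_i})$ are positive,
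\[
D=\prod_id_i(X_{t_i})\,h_i(X_{t_i},X_{t_{i+1}})\,B_i,\qquad G^i=u_i(X_{t_i})\,\tilde u_i(X_{t_{i+1}})\,h_i(X_{t_i},X_{t_{i+1}})\,B_i,
\]
with $0<u_i,\tilde u_i<\infty$. Outside this event, $D=0$. Hence $D=\prod_i\kappa_i(X_{t_i})\,G^i$ for some finite nonnegative functions $\kappa_i$. Applying \eqref{glue} twice along $\alpha_4$, we get
\begin{equation}\label{outer}
G^4=G_{t_4,1}\times\frac{G_{1,0}}{g_1g_0}\times G_{0,t_1}.
\end{equation}
The middle factor is a function of $(X_0,X_1)$, which we call $e^\eta$. Each of $G^1,G^2,G^3,G_{t_4,1},G_{0,t_1}$ is a density between Markov measures on an interval. The dominating measure is equivalent to a restriction of $R$, so it is irreducible. Lemma \ref{lem:markov} provides five additive functionals. We add them, together with the masses $\log\kappa_i(X_{t_i})$ at the points $t_i$.
\end{proof}

\section{Minimizing the relative entropy}\label{sec:min}

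\subsection*{Basic properties of the solution}
For any $P,Q$ with finite entropy and $0<\eps<1$, we have
\begin{equation}\label{epslog}
H((1-\eps)P+\eps Q|R)\le(1-\eps)H(P|R)+\eps H(Q|R)+Q(D=0)\,\eps\log\eps.
\end{equation}
This follows from the convexity of $u\log u$ on $\{D>0\}$ and a direct computation on $\{D=0\}$. The following facts are known \cite{BL,Csi}.

\begin{lemma}\label{lem:basic}
Let $R$ be reciprocal and let $P$ solve \eqref{pb}. Then $P$ is reciprocal, $D$ is $\FF_\TT$-measurable, and $Q\ll P$ for every competitor $Q$.
\end{lemma}

\begin{proof}
Given $s<u$, let $\tilde P$ agree with $P$ on $\FF_{[s,u]}$ and on $\FF_{[0,s]\cup[u,1]}$, and make these $\sigma$-fields independent given $(X_s,X_u)$. It satisfies the constraints and $H(P|R)=H(\tilde P|R)+H(P|\tilde P)$. Hence $P=\tilde P$. The same argument applies to $\tilde P=E_R[D|\FF_\TT]R$. The last claim follows from \eqref{epslog} as $\eps\to0$.
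\end{proof}

\subsection*{Factorization result}

\begin{theorem}\label{thm:general}
Let $R$ be reciprocal and irreducible, and let $P$ solve \eqref{pb}. Assume one of the following:
\begin{enumerate}[(i)]
\item $\TT\neq[0,1]$;
\item $\TT=[0,1]$, and $\mu_{t_1}\otimes\dots\otimes\mu_{t_4}\ll Q_{t_1,\dots,t_4}$ for some competitor $Q$ and some $0<t_1<\dots<t_4<1$.
\end{enumerate}
Then \eqref{fact} holds for a measurable $\eta:\XX^2\to[-\infty,\infty)$ and an additive functional $A$ only charging $\TT$.
\end{theorem}

\begin{proof}
\step{Case \textup{(ii)}}
By Lemma \ref{lem:basic}, $\bigotimes\mu_{t_i}\ll P_{t_1,\dots,t_4}$. The converse relation follows from $P\ll R$ and \eqref{tensor}. So Theorem \ref{thm:rec} applies.

\step{Case \textup{(i)}}
Take $t_1<\dots<t_4$ in a connected component $(a,b)$ of $[0,1]\setminus\TT$. Under $R$, the law of $(X_{t_1},\dots,X_{t_4})$ given $\FF_\TT$ only depends on $(X_a,X_b)$, and by \eqref{tensor} it is equivalent to $R_{t_1,\dots,t_4}$. As $D$ is $\FF_\TT$-measurable, $P_{t_1,\dots,t_4}\sim R_{t_1,\dots,t_4}$. So Lemma \ref{lem:open} applies to $P$ and $R$.

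Since $\TT\subset\alpha_4$, for a generic $z$ we have
\[
G^4:=\frac{\mathrm dP^{4,z}}{\mathrm dR^{4,z}}=\frac Dc,\qquad c:=\frac{\mathrm dP_{t_2}}{\mathrm dR_{t_2}}(z)\in(0,\infty).
\]
This identity holds $R$-a.e., because $R^{4,z}\sim R$ on $\FF_{\alpha_4}$. Decompose $G^4$ as in \eqref{outer}. Since $0,1\in\TT$ and $R^{4,z}$ is Markov along $\alpha_4$, the factor $G_{t_4,1}$ is $\FF_{\TT\cap[t_4,1]}$-measurable and $G_{0,t_1}$ is $\FF_{\TT\cap[0,t_1]}$-measurable. We apply Lemma \ref{lem:markov} to these two factors, with $S=\TT\cap[t_4,1]$ and $S=\TT\cap[0,t_1]$, and we set $e^\eta:=c\,G_{1,0}/(g_1g_0)$.
\end{proof}

\subsection*{Counterexamples}
From now on, $\XX=\Td=\RR^d/\mathbb Z^d$ with $d\geq1$, and $R$ is the law of the Brownian motion with generator $\Delta/2$ and initial law $\Leb$.

Condition (ii) then holds as soon as $\mu_t=\Leb$ on some time interval. Indeed, choose the $t_i$ inside this interval. Add to the process of law $P$ an independent piecewise affine path, supported in the interval, whose values at the $t_i$ are independent and uniform in $[0,1]^d$. The result is a competitor whose law at the four times is uniform.

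We now show that some condition is needed. The example is a path version of a classical obstruction in contingency tables and graphical models \cite{Hab,Mou,GMS}.

\begin{proposition}\label{prop:counter}
For $\TT=[0,1]$, there are data $(\mu_t)$, $\pi$ such that \eqref{pb} has a solution whose density is not of the form
\begin{equation}\label{onecut}
D=f(X_0,X_1)\,V_-\,V_+,
\end{equation}
with $f,V_\pm\geq0$, $V_-$ being $\FF_{[0,1/2]}$-measurable and $V_+$ being $\FF_{[1/2,1]}$-measurable. In particular, \eqref{fact} fails, and the reciprocal measure $P$ is not of the form $f(X_0,X_1)M$ with $M\ll R$ Markov.
\end{proposition}

\begin{proof}
Let $\mathbf e$ be the first basis vector. Let $B_0$ and $B_1$ be the closed balls of radius $1/20$ centred at $0$ and $\mathbf e/2$. Let $Y$ have the law $R$ conditioned on staying in $B_0$ during $[0,1]$. Independently, draw $\gamma$ uniformly among
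\[
\gamma^{00}_t=0,\qquad\gamma^{11}_t=\tfrac12,\qquad\gamma^{01}_t=\min(t,\tfrac12),\qquad\gamma^{10}_t=\min(\tfrac12,1-t).
\]
The law $Q$ of $Y+\gamma\mathbf e$ has finite entropy by the Cameron--Martin formula. We take $\mu_t:=Q_t$ and $\pi:=Q_{0,1}$. The measure $\pi$ is equivalent to the Lebesgue measure on $(B_0\cup B_1)^2$.

Almost every path under $P$ stays in the union of the four closed tubes $B_0+\gamma^{ij}_t\mathbf e$. During $[1/4,3/4]$, the tube of $\gamma^{00}$ is at positive distance from the other three. During $[0,1/4]$, the tubes ending in $B_0$ at time $0$ are at positive distance from those ending in $B_1$, and the same is true for time $1$ during $[3/4,1]$. Hence $X_{1/2}\in B_0$ implies $(X_0,X_1)\in B_0^2$, $P$-a.s. The constraints give probability $1/4$ to both events, so they coincide $P$-a.s. Therefore
\[
P(N)=0,\qquad\text{where }N:=\{X_0\in B_0,\ X_{1/2}\in B_1,\ X_1\in B_0\}.
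\]

Let $Q'$ agree with $Q$ on $\FF_{[0,1/2]}$ and on $\FF_{[1/2,1]}$, and make the two halves independent given $X_{1/2}$. Since $R$ is Markov, $Q'\ll R$. Under $Q$, given $X_{1/2}=z\in B_1$, the path $\gamma$ is uniform on $\{\gamma^{01},\gamma^{11},\gamma^{10}\}$. Thus $Q'(N)=\frac34\cdot\frac13\cdot\frac13>0$.

Suppose that \eqref{onecut} holds. Since $Q\ll P$, the three factors are positive $Q$-a.s. Then $V_-$ and $V_+$ are positive $Q'$-a.s., and so is $f(X_0,X_1)$ because $Q'_{0,1}\ll\pi$. It follows that $Q'\ll P$, a contradiction. The last assertion of the proposition follows from \eqref{glue}.
\end{proof}

\begin{remark}
An additive functional is called \emph{regular} in \cite{BL} if it has certain one-sided limits. In particular, $A([0,t])\to A(\{0\})$ as $t\downarrow0$. Remark 4.6 there leaves open whether $A$ can be taken both regular and only charging $\TT$. It cannot, so that no such property can be added to Theorem \ref{thm:general}.

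For $n\geq2$, let $s_n=2^{-n}$ and $s_n'=2^{-n}+4^{-n}$. Let $\TT$ consist of these times together with $0$ and $1$. With $h(z)=\cos(2\pi z_1)$, set
\[
Z:=\sum_n\big(h(X_{s_n'})-h(X_{s_n})\big).
\]
By It\^o's formula, $Z$ is a bounded variable plus a stochastic integral with bounded integrand. So $e^Z$ has moments of all orders, and the series converges in $L^1(Q)$ whenever $H(Q|R)<\infty$. Hence $E_Q[Z]$ only depends on $(Q_t)_{t\in\TT}$, and $P:=e^ZR/E_R[e^Z]$ solves \eqref{pb} for its own marginals, with or without the endpoint constraint.

If \eqref{fact} holds with $A$ only charging $\TT$, then $A(\{s_n\})+h(X_{s_n})$ is both a function of $X_{s_n}$ and $\FF_{[0,s'_{n+1}]\cup[s'_n,1]}$-measurable. So it is a constant $c_n$. Regularity would give $A(\{s_n\})=A([0,s_n])-A([0,s_{n+1}'])\to0$. Then $h(X_0)=\lim c_n$ would be constant, which is absurd.
\end{remark}

\section{Under the incompressibility constraint}\label{sec:inc}

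In this section, $\TT=[0,1]$ and $\mu_t=\Leb$. Problem \eqref{pb} has a solution $P$ if and only if $\pi$ has uniform marginals and $H(\pi|\Leb\otimes\Leb)<\infty$ \cite{ACLZ}, and we assume this. For a bounded function $\varphi$ on $[0,1]\times\Td$, set
\[
J(\varphi):=\inf\big\{H(Q|R):\ Q_{0,1}=\pi,\ Q_t=(1+\varphi_t)\Leb\ \ \forall t\big\}.
\]
The function $J$ is convex and $J(0)=H(P|R)$. The pressure is its differential at $0$. The letter $C$ denotes constants depending only on $d$ and $J(0)$, unless otherwise stated.

\subsection*{Eulerian formulation}
We label the particles by their initial position $x$ and we call $z$ their current position. Space derivatives and convolutions never act on $x$. A \emph{flow} is a narrowly continuous curve $(\rho_t)_{t\in[0,1]}$ of probability measures on $\Td_x\times\Td_z$, together with a vector field $b$, such that $\rho_0$ is the uniform law on the diagonal, $\rho_1=\pi$, and
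\[
\partial_t\rho+\Div(\rho b)=\tfrac12\Delta\rho,\qquad\Act:=\frac12\int_0^1\!\!\int|b|^2\dd\rho_t\dd t<\infty.
\]
We call \emph{marginal} of the flow the $z$-marginal of $\rho_t$, and we write $\Ent(\rho_t):=\int\rho_t\log\rho_t\dd x\dd z$. The next lemma is classical in substance \cite{Fol,CL}. It is proved in Appendix \ref{app:flows}.

\begin{lemma}\label{lem:flows}
\begin{enumerate}[(a)]
\item If $Q_{0,1}=\pi$ and $H(Q|R)<\infty$, there is a flow with $\rho_t=Q_{0,t}$ and $\Act\le H(Q|R)$. Conversely, for any flow there is $Q$ with $Q_{0,t}=\rho_t$ for all $t$ and $H(Q|R)\le\Act$.
\item For any flow, $\rho_t$ has a density for $t>0$, and $\nabla\rho=2\rho w$ for some vector field $w$. With $v:=b-w$ and $U:=(v,w)$, we have $\partial_t\rho+\Div(\rho v)=0$ and, for $0<s<t\le1$,
\begin{gather}
\int_s^1\!\!\int|U|^2\rho\le C\big(1+\Act+\log(1/s)\big),\label{fisher}\\
2\int_s^t\!\!\int v\cdot w\,\rho=\Ent(\rho_t)-\Ent(\rho_s).\label{chain}
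\end{gather}
\end{enumerate}
\end{lemma}

By (a), $J(\varphi)$ is the infimum of $\Act$ over the flows with marginal $1+\varphi$. The flow associated with $P$ has action $J(0)$, and we call it \emph{the optimal flow}.

To modify a flow on a compact subinterval of $(s,t)\subset(0,1)$, with $s>0$, it is enough to produce a solution of the continuity equation with $U\in L^2(\rho)$. By \eqref{chain}, such a modification changes the three quantities
\begin{equation}\label{three}
2\Act,\qquad\int_s^t\!\!\int|U|^2\rho,\qquad\int_s^t\!\!\int|v-w|^2\rho
\end{equation}
by the same amount.

For the optimal flow, write $\av f(t,z):=\int f\rho\dd x$. Incompressibility gives $\av1=1$, $\av w=0$ and $\Div\av v=0$. We set
\[
\Sigma:=\av{v\otimes v-w\otimes w}.
\]

\subsection*{Three perturbations}
The first one combines a change of time with the heat flow. The heat flow was used to build competitors in \cite{BM}.

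\begin{lemma}\label{lem:mono}
For the optimal flow, let $a_\pm(t):=\int|v\pm w|^2\rho_t$. Up to null sets, $a_+$ is nondecreasing and $a_-$ is nonincreasing on $(0,1)$. In particular, $a_+\le4J(0)$ on $(0,1/2)$, and $\int|U|^2\rho_t$ is locally bounded on $(0,1)$.
\end{lemma}

\begin{proof}
The fields $b_\pm:=v\pm w$ satisfy $\partial_t\rho+\Div(\rho b_\pm)=\pm\frac12\Delta\rho$. Take a nonnegative $\psi\in C_c^\infty(0,1)$ and a small $\eps>0$. Let $\theta$ be the inverse of $s\mapsto s\pm\eps\psi(s)$, so that $r(t):=\pm(t-\theta(t))\geq0$. Define
\[
\tilde\rho_t:=e^{r(t)\Delta/2}\rho_{\theta(t)},\qquad(\tilde\rho\,\tilde b_\pm)_t:=\theta'(t)\,e^{r(t)\Delta/2}(\rho b_\pm)_{\theta(t)}.
\]
This pair solves the same equation, since $r'\pm\theta'=\pm1$. Its marginal is $\Leb$, and by Jensen's inequality $\tilde b_\pm$ and $\nabla\log\tilde\rho$ belong to $L^2(\tilde\rho)$ locally in time. Integrate over a compact interval whose interior contains the support of $\psi$. Optimality, \eqref{three} and Jensen's inequality give
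\[
\int a_\pm\le\int\theta'(t)^2a_\pm(\theta(t))\dd t=\int\frac{a_\pm(s)}{1\pm\eps\psi'(s)}\dd s.
\]
Letting $\eps\to0$ yields $\pm\int a_\pm\psi'\le0$, which is the monotonicity. The last claims follow from $\int_0^1a_+=2J(0)$ and $a_++a_-=2\int|U|^2\rho_t$.
\end{proof}

The second perturbation gives Baradat's formula for the distributional pressure \cite{Bar}. We include the short proof because we use different labels.

\begin{lemma}\label{lem:first}
Let $\xi\in C_c^\infty((0,1)\times\Td;\RR^d)$ and $\varphi:=-\Div\xi$. Then
\[
\frac{\mathrm d}{\mathrm d\eps}\Big|_{\eps=0}J(\eps\varphi)=\Lambda(\xi):=\iint\big(\av v\cdot\partial_t\xi+\Sigma:\nabla\xi\big)\dd z\dd t,
\]
and $J(\varphi)\geq J(0)+\Lambda(\xi)$.
\end{lemma}

\begin{proof}
For small $|\eps|$, define $\Phi^\eps_t$ by $\Phi^0_t=\mathrm{id}$ and $\partial_\eps\Phi_t^\eps=(\xi_t/(1+\eps\varphi_t))\circ\Phi_t^\eps$. This diffeomorphism sends $\Leb$ to $(1+\eps\varphi_t)\Leb$, as in \cite{DM}. Pushing forward the optimal flow in the variable $z$, we get a flow with marginal $1+\eps\varphi$ and velocities
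\[
v^\eps\circ\Phi^\eps=\partial_t\Phi^\eps+\nabla\Phi^\eps\,v,\qquad w^\eps\circ\Phi^\eps=(\nabla\Phi^\eps)^{-\top}\big(w-\tfrac12\nabla\log\det\nabla\Phi^\eps\big).
\]
Expand $\frac12\iint(|v^\eps\circ\Phi^\eps|^2+|w^\eps\circ\Phi^\eps|^2)\rho$ in $\eps$. The term containing $w\cdot\nabla\Div\xi$ vanishes because $\av w=0$. Hence $J(\eps\varphi)\le J(0)+\eps\Lambda(\xi)+O(\eps^2)$ for both signs of $\eps$. The two claims follow by convexity.
\end{proof}

The third perturbation translates the flow in space and time. This idea is due to Brenier \cite{Bre99}, see also \cite{AF}. Here we average over the translations and keep the defect in Jensen's inequality.

For $0<\tau\le1/4$, let $I_\tau:=[\tau,1-\tau]$. Let $k$ be an even probability density on $[-1,1]\times\RR^d$ with finite second moment, and $k_\delta:=\delta^{-d-1}k(\cdot/\delta)$. Given a flow, we convolve in $y=(t,z)$ and set, for $t\in I_\tau$,
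\[
\rho_\delta:=k_\delta*\rho,\qquad U_\delta=(v_\delta,w_\delta):=\frac{k_\delta*(\rho U)}{\rho_\delta},
\]
\[
\Gamma_\delta(y,x):=k_\delta*(\rho|U|^2)-\rho_\delta|U_\delta|^2=\int k_\delta(y-y')\,|U(y',x)-U_\delta(y,x)|^2\rho(y',x)\dd y'.
\]
We also set $M_\tau:=\int_{I_{\tau/4}}\int(1+|U|^2)\rho$.

\begin{lemma}\label{lem:moll}
Consider a flow with marginal $1+\varphi$, where $\varphi$ is bounded and $\varphi_t=0$ for $t\notin I_\tau$. For $\delta$ small enough,
\[
J(k_\delta*\varphi)+\frac12\int_{I_\tau}\!\iint\Gamma_\delta\dd x\dd z\dd t\le\Act+C_k\,\tau^{-2}M_\tau\,\delta^2,
\]
where $C_k$ only depends on $k$.
\end{lemma}

\begin{proof}
Take a smooth $\zeta$ with values in $[0,1]$, supported in the interior of $I_{\tau/4}$ and equal to $1$ on $I_{\tau/2}$, such that $|\zeta'|\le C\tau^{-1}$ and $|\zeta''|\le C\tau^{-2}$. For $|\sigma|\le\delta$ and $h\in\RR^d$, put $\theta:=t+\sigma\zeta(t)$ and $\lambda:=1+\sigma\zeta'(t)$. We take $\delta<\tau/2$ so small that $\lambda\geq1/2$. The pair
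\[
\rho^{\sigma,h}(t,x,z):=\rho(\theta,x,z+\zeta(t)h),\qquad v^{\sigma,h}(t,x,z):=\lambda v(\theta,x,z+\zeta(t)h)-\zeta'(t)h
\]
solves the continuity equation. Taking $\theta$ as the time variable,
\[
\int_{I_{\tau/4}}\!\int|U^{\sigma,h}|^2\rho^{\sigma,h}=\int_{I_{\tau/4}}\!\int\Big(\lambda|v|^2-2\zeta'(t)\,h\cdot v+\frac{\zeta'(t)^2|h|^2+|w|^2}{\lambda}\Big)\dd\rho_\theta\dd\theta.
\]
We have $|\zeta'(t)-\zeta'(\theta)|\le C\tau^{-2}|\sigma|$. So the right-hand side is the sum of $\int_{I_{\tau/4}}\int|U|^2\rho$, of a linear form in $(\sigma,h)$, and of a remainder bounded by $C\tau^{-2}M_\tau(\sigma^2+|h|^2)$.

Now average $\rho^{\sigma,h}$ and $\rho^{\sigma,h}U^{\sigma,h}$ with respect to $k_\delta(\sigma,h)$. This gives a flow with marginal $1+k_\delta*\varphi$: on $I_{\tau/2}$ the average is a convolution, and outside $I_{\tau/2}$ both sides equal $1$. The linear form has zero average since $k$ is even. By convexity of $(\rho,m)\mapsto|m|^2/\rho$, the energy $\int|U|^2\rho_t$ of the averaged flow is at most the average of the energies. For $t\in I_\tau$, the difference is exactly $\iint\Gamma_\delta\dd x\dd z$. We conclude with \eqref{three}.
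\end{proof}

\subsection*{The pressure is a function}

\begin{proposition}\label{prop:pressure}
There is a unique $p\in L^1((0,1)\times\Td)$, with zero mean at almost every time, such that $\Lambda(\xi)=-\iint p\Div\xi$ for all $\xi\in C_c^\infty((0,1)\times\Td;\RR^d)$. Moreover, $p\in L^2_{\rm loc}((0,1);W^{1,1}(\Td))$.
\end{proposition}

\begin{proof}
Uniqueness is clear. We work with the optimal flow and the kernel
\[
k(\sigma,h):=c\,\mathbf 1_{|\sigma|\le1}\,e^{-\sqrt{1+|h|^2}}.
\]
Define $e:=\av{1+|U|^2}$ and $\gamma_\delta:=\delta^{-1}(\int\Gamma_\delta\dd x)^{1/2}$, which are functions of $y=(t,z)$. Lemma \ref{lem:moll} with $\varphi=0$ and \eqref{fisher} give
\begin{equation}\label{gap}
\int_{I_\tau}\!\int\gamma_\delta^2\le C\tau^{-2}M_\tau,\qquad M_\tau\le C\log(1/\tau).
\end{equation}
We first show that the distribution $F:=\partial_t\av v+\Div\Sigma$ is a function. Note that $\Lambda(\xi)=-\iint F\cdot\xi$.

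\step{The convective term}
Let $F^1:=\partial_t\av v+\Div\av{v\otimes v}$ and $V:=(1,v)$. Fix an even smooth probability density $\chi$ with compact support in $(-1,1)\times\RR^d$, so that $|\nabla_y\chi_\delta|\le Ck_\delta/\delta$. For almost every $x$, we have $\Div_y(\rho V)=0$. As in the commutator estimate of \cite{DL}, this allows us to subtract from $v$ any vector which does not depend on $y'$:
\[
\chi_\delta*F^1(y)=\iint\nabla_y\chi_\delta(y-y')\cdot V(y',x)\,\big(v(y',x)-v_\delta(y,x)\big)\,\rho(y',x)\dd y'\dd x.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{conv}
|\chi_\delta*F^1|\le C\gamma_\delta\,(k_\delta*e)^{1/2}.
\end{equation}

\step{The osmotic term}
For almost every $x$, the function $\rho_\delta$ is positive and smooth in $z$, and $w_\delta=\frac12\nabla\log\rho_\delta$. We have
\[
\rho_\delta\nabla w_\delta(y,x)=\int\big(w(y',x)-w_\delta(y,x)\big)\otimes\nabla_zk_\delta(y-y')\,\rho(y',x)\dd y'.
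\]
Since $|\nabla_zk_\delta|\le k_\delta/\delta$, this gives $\rho_\delta|\nabla w_\delta|^2\le\delta^{-2}\Gamma_\delta$. For fixed $(t,x)$, a standard integration by parts gives
\[
\int\rho_\delta|w_\delta|^4\dd z=-\frac12\int\rho_\delta\Div(|w_\delta|^2w_\delta)\dd z\le C\int\rho_\delta|w_\delta|^2|\nabla w_\delta|\dd z,
\]
and therefore $\int\rho_\delta|w_\delta|^4\dd z\le C\int\rho_\delta|\nabla w_\delta|^2\dd z$. So the function $N_\delta:=\int\rho_\delta(|w_\delta|^4+|\nabla w_\delta|^2)\dd x$ satisfies
\begin{equation}\label{N}
\int N_\delta\dd z\le C\int\gamma_\delta^2\dd z.
\end{equation}
Let $W_\delta:=\int\rho_\delta\,w_\delta\otimes w_\delta\dd x$. Since $\int\rho_\delta|w_\delta|^2\dd x\le k_\delta*e$,
\begin{equation}\label{osm}
|\nabla W_\delta|\le C\int\rho_\delta|w_\delta|\big(|w_\delta|^2+|\nabla w_\delta|\big)\dd x\le CN_\delta^{1/2}(k_\delta*e)^{1/2}.
\end{equation}
The matrix $k_\delta*\av{w\otimes w}-W_\delta$ is nonnegative and its trace is at most $\delta^2\gamma_\delta^2$. Hence $W_\delta\to\av{w\otimes w}$ in $L^1(I_\tau\times\Td)$.

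\step{Interior regularity}
The fields $F_\delta:=\chi_\delta*F^1-\Div W_\delta$ converge to $F$ as distributions in the interior of $I_\tau\times\Td$. By \eqref{gap}--\eqref{osm},
\[
|F_\delta|\le\beta_\delta\,(k_\delta*e)^{1/2}\qquad\text{with}\qquad\int_{I_\tau}\!\int\beta_\delta^2\le C\tau^{-2}M_\tau.
\]
As $\delta\to0$, $k_\delta*e$ converges in $L^1(I_\tau\times\Td)$, so it is uniformly integrable along any sequence. By the Cauchy--Schwarz inequality, so is $F_\delta$. The Dunford--Pettis theorem shows that $F$ is a locally integrable function, with
\begin{equation}\label{Fbound}
\int_{I_\tau}\|F_t\|_{L^1}\dd t\le C\tau^{-1}M_\tau\le C\tau^{-2}.
\end{equation}
By Lemma \ref{lem:mono}, $\int k_\delta*e\dd z$ is bounded on $I_\tau$, uniformly in $\delta$. So $F_\delta$ is bounded in $L^2(I_\tau;L^1)$, and $F$ belongs to this space.

By Lemma \ref{lem:first}, $\Lambda(\xi)=0$ when $\Div\xi=0$. Therefore $F_t=-\nabla p_t$ for almost every $t$, where $p_t$ has zero mean. By Poincar\'e's inequality, $p\in L^2_{\rm loc}((0,1);W^{1,1})$, and $\Lambda(\xi)=-\iint p\Div\xi$.

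\step{Integrability up to $t=0$}
Since $\Div\av v=0$, we have $-\Delta p_t=\Div\Div\Sigma_t$ for almost every $t$. For $0<r\le1/2$, it follows that
\[
p_t=(p_t-e^{r\Delta}p_t)+\int_r^\infty\Div\Div e^{u\Delta}\Sigma_t\dd u.
\]
The Hessian of the heat kernel at time $u$ has $L^1$ norm at most $C/u$ for $u\le1$, and at most $Ce^{-u}$ for $u\geq1$. Hence
\begin{equation}\label{split}
\|p_t\|_{L^1}\le C\sqrt r\,\|\nabla p_t\|_{L^1}+C\log(1/r)\,\|\Sigma_t\|_{L^1}.
\end{equation}
We have $\Sigma=\av{b\otimes b-b\otimes w-w\otimes b}$, and $\int|b|^2\rho_t=a_+(t)\le4J(0)$ on $(0,1/2)$ by Lemma \ref{lem:mono}. For $\tau\le1/4$, this gives
\[
\int_\tau^{2\tau}\|\Sigma_t\|_{L^1}\dd t\le C\big(\tau+(\tau M_\tau)^{1/2}\big)\le C\big(\tau\log(1/\tau)\big)^{1/2}.
\]
Taking $r=\tau^6$ in \eqref{split} and using \eqref{Fbound}, we obtain
\[
\int_\tau^{2\tau}\|p_t\|_{L^1}\dd t\le C\tau^{1/2}\big(\log(1/\tau)\big)^{3/2}.
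\]
This is summable over $\tau=2^{-n}$, so $p\in L^1((0,1/2)\times\Td)$.

\step{Integrability up to $t=1$}
The time reversal of $P$ solves the Br\"odinger problem for the transpose of $\pi$, whose value function is $\varphi\mapsto J(\varphi_{1-\cdot})$. By Lemma \ref{lem:first}, its pressure is $t\mapsto p_{1-t}$. We apply the previous step to it.
\end{proof}

\subsection*{Factorization result for the Br\"odinger problem}
Since $R_t=\Leb$, the integral $\int_0^1|p(t,X_t)|\dd t$ is finite $R$-a.s. Thus $A(I):=\int_Ip(t,X_t)\dd t$ is almost surely a finite signed measure without atoms.

\begin{theorem}\label{thm:bro}
Let $P$ solve the Br\"odinger problem on $\Td$, and let
\[
p\in L^1((0,1)\times\Td)\cap L^2_{\rm loc}((0,1);W^{1,1}(\Td))
\]
be given by Proposition \ref{prop:pressure}. There is a measurable $\eta:\Td\times\Td\to[-\infty,\infty)$, with $\eta\in L^1(\pi)$, such that
\begin{equation}\label{FK}
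\frac{\mathrm dP}{\mathrm dR}=\exp\Big(\eta(X_0,X_1)+\int_0^1p(t,X_t)\dd t\Big),\qquad R\text{-a.e.}
\end{equation}
Conversely, if a competitor has a density of this form for a pair $(\tilde\eta,\tilde p)$, where $\tilde p$ is integrable and has zero spatial means, then it is equal to $P$ and $(\tilde\eta,\tilde p)=(\eta,p)$ almost everywhere.
\end{theorem}

\begin{proof}
We write $A:=\int_0^1p(t,X_t)\dd t$, so that $E_P[A]=0$. Fix $0<\tau\le1/4$ and let $\GG_\tau:=\FF_{[0,\tau]\cup[1-\tau,1]}$. Call $\mathcal C_\tau$ the convex set of the measures $Q$ with finite entropy which agree with $P$ on $\GG_\tau$ and whose time marginals have uniformly bounded densities.

\step{A variational inequality}
We claim that
\begin{equation}\label{subgrad}
H(Q|R)\geq H(P|R)+E_Q[A],\qquad Q\in\mathcal C_\tau.
\end{equation}
Write $Q_t=(1+\varphi_t)\Leb$. The function $\chi_\delta*\varphi$ is smooth, compactly supported in time and has zero spatial means. So it is of the form $-\Div\xi$. By Lemma \ref{lem:first}, and by Lemma \ref{lem:moll} applied to the flow of $Q$ with the kernel $\chi$,
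\[
J(0)+\iint p\,(\chi_\delta*\varphi)\le J(\chi_\delta*\varphi)\le H(Q|R)+O(\delta^2).
\]
Since $p\in L^1$ and $\varphi\in L^\infty$, the integral converges to $\iint p\varphi=E_Q[A]$ as $\delta\to0$.

\step{The support of $P$}
Let $D_\tau:=E_R[D|\GG_\tau]$ and $Q:=D_\tau R$. Denote the heat kernel by $q$. For $\tau<t<1-\tau$, the density of $Q_t$ at $z$ is
\[
\int\frac{q_{t-\tau}(y,z)\,q_{1-\tau-t}(z,y')}{q_{1-2\tau}(y,y')}\,P_{\tau,1-\tau}(\mathrm dy\,\mathrm dy').
\]
The denominator is bounded below. One of the two kernels in the numerator is taken at a time at least $1/4$, so it is bounded. The other one has integral $1$, because both marginals of $P_{\tau,1-\tau}$ are uniform. Hence $Q\in\mathcal C_\tau$. Applying \eqref{subgrad} to $(1-\eps)P+\eps Q$ and comparing with \eqref{epslog} as $\eps\to0$, we get $Q(D=0)=0$. Therefore $\{D>0\}=\{D_\tau>0\}$ up to an $R$-negligible set.

\step{The density on the support}
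Let $g$ be bounded with $E_P[g|\GG_\tau]=0$. For small $|\eps|$, the measure $(1+\eps g)P$ belongs to $\mathcal C_\tau$, and its entropy is $H(P|R)+\eps E_P[g\log D]+O(\eps^2)$. By \eqref{subgrad}, $E_P[g(\log D-A)]=0$. As $\log D-A\in L^1(P)$, this variable is $P$-a.s.\ equal to a $\GG_\tau$-measurable one. With the previous step, we conclude that $De^{-A}$ is $\GG_\tau$-measurable up to an $R$-negligible set.

\step{Letting $\tau\to0$}
Let $f$ be a bounded continuous function of finitely many $X_t$ with $0<t<1$. By continuity of the heat kernel and of the paths, $E_R[f|\GG_\tau]\to E_R[f|X_0,X_1]$ in $L^1(R)$ as $\tau\to0$. By density, this holds for every $f\in L^1(R)$. Taking $f=\arctan(De^{-A})$, we see that $De^{-A}$ is a function of $(X_0,X_1)$. This proves \eqref{FK}, and $\eta(X_0,X_1)=\log D-A\in L^1(P)$.

\step{The converse}
Let $\tilde P$ be a competitor of the given form. Then $\tilde\eta\in L^1(\pi)$ and $H(\tilde P|R)=\int\tilde\eta\dd\pi$. For any $Q$ with finite entropy, $Q_{0,1}=\pi$ and bounded marginal densities $1+\varphi$, we have
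\[
H(Q|R)=H(Q|\tilde P)+\int\tilde\eta\dd\pi+\iint\tilde p\varphi\geq H(\tilde P|R)+\iint\tilde p\varphi.
\]
Taking $\varphi=0$ gives $\tilde P=P$. Then $J(\eps\varphi)\geq J(0)+\eps\iint\tilde p\varphi$ for all $\eps$, and Lemma \ref{lem:first} gives $\tilde p=p$. Finally, $\tilde\eta=\eta$ by \eqref{FK}.
\end{proof}

\begin{remark}
By \eqref{FK}, $\pi$-almost every bridge of $P$ is the Brownian bridge reweighted by $\exp\int_0^1p(t,X_t)\dd t$. The formal computations at the end of \cite{Bar} rest on a property of this kind. The theorem also shows that the dual functional
\[
\int\eta\dd\pi+\iint p-\log E_R\exp\Big(\eta(X_0,X_1)+\int_0^1p(t,X_t)\dd t\Big)
\]
attains its supremum $H(P|R)$ over the pairs with $\eta\in L^1(\pi)$ and $p\in L^1((0,1)\times\Td)$.
\end{remark}

\appendix

\section{Choosing additive versions}

\begin{lemma}\label{lem:versions}
Let $A(I)$ be $[-\infty,\infty)$-valued random variables indexed by the finite unions of intervals. Suppose that $A(I\cup I')=A(I)+A(I')$ $R$-a.e.\ for each disjoint pair. Then there are versions $\tilde A(I)$ which are additive everywhere, and such that $\tilde A(I)\equiv0$ whenever $A(I)=0$ a.e.
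\end{lemma}

\begin{proof}
We use the lifting theorem \cite{Mah}. On a complete probability space, each event $B$ has a version $B^*$, depending only on its class modulo null sets, such that $B\mapsto B^*$ preserves finite unions and complements. For each $\omega$, $\mathcal U_\omega:=\{B:\omega\in B^*\}$ is then an ultrafilter of events containing all the almost sure ones.

Choose a linear form $\lambda_\omega$ on the real random variables which agrees with the limit along $\mathcal U_\omega$ whenever this limit is finite. Two variables which coincide on an event of $\mathcal U_\omega$ have the same image. Set $\tilde A(I)(\omega):=-\infty$ if $\{A(I)=-\infty\}\in\mathcal U_\omega$. Otherwise, set $\tilde A(I)(\omega):=\lambda_\omega(A(I)\mathbf 1_{A(I)>-\infty})$. This is additive for every $\omega$.

Fix $I$. Almost every $\omega$ belongs to $B$ if and only if it belongs to $B^*$, for all the countably many events $B=\{A(I)=-\infty\}$ and $B=\{A(I)<q\}$, $q\in\mathbb Q$. For such $\omega$, we have $\tilde A(I)(\omega)=A(I)(\omega)$.
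\end{proof}

\section{Flows and path measures}\label{app:flows}

\begin{proof}[Proof of Lemma \ref{lem:flows}]
\step{From path measures to flows}
We have $Q_0=R_0$. By Girsanov's theorem under finite entropy \cite{Fol}, $\mathrm dX_t=\beta_t\dd t+\mathrm dB_t$ under $Q$, where $B$ is a Brownian motion and $H(Q|R)=\frac12E_Q\int_0^1|\beta_t|^2\dd t$. Set $b_t(X_0,X_t):=E_Q[\beta_t|X_0,X_t]$. It\^o's formula gives the equation, and Jensen's inequality gives $\Act\le H(Q|R)$.

\step{From flows to path measures}
Let $\rho^\eps:=e^{\eps\Delta}\rho$ and $\rho^\eps b^\eps:=e^{\eps\Delta}(\rho b)$. This pair solves the same equation, with action at most $\Act$. For almost every $x$, $\rho^\eps(\cdot,x,\cdot)$ is bounded below and $b^\eps(\cdot,x,\cdot)$ belongs to $L^2((0,1);C^m(\Td))$ for all $m$. So the equation $\mathrm dX_t=b^\eps(t,x,X_t)\dd t+\mathrm dB_t$ with initial law $\rho_0^\eps(x,\cdot)$ is well posed, and $X_t$ has law $\rho^\eps_t(x,\cdot)$.

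Let $Q^\eps$ be the law of $(x,X)$ with $x$ uniform, and let $R^\eps$ be the same law with zero drift. Then $H(Q^\eps|R^\eps)\le\Act$, and $R^\eps$ converges narrowly to the law of $(X_0,X)$ under $R$. Hence $(Q^\eps)$ is tight. By joint lower semicontinuity of the entropy, any limit point is the law of $(X_0,X)$ under some $Q$ with $H(Q|R)\le\Act$. Clearly $Q_{0,t}=\rho_t$.

\step{Proof of \textup{(b)}}
By (a), $H(\rho_t|R_{0,t})\le\Act$. The heat kernel is bounded by $Ct^{-d/2}$, so $0\le\Ent(\rho_t)\le\Act+C(1+\log(1/t))$. With $w^\eps:=\frac12\nabla\log\rho^\eps$, a direct computation for each $x$ gives
\[
\Ent(\rho_t^\eps)-\Ent(\rho_s^\eps)=2\int_s^t\!\!\int(b^\eps-w^\eps)\cdot w^\eps\rho^\eps.
\]
Since $2b^\eps\cdot w^\eps\le|b^\eps|^2+|w^\eps|^2$, we get $\int_s^1\int|w^\eps|^2\rho^\eps\le2\Act+\Ent(\rho_s)$. By lower semicontinuity, $w$ exists and satisfies the same bound, which gives \eqref{fisher}.

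By Jensen's inequality, the $L^2$ norms of $\sqrt{\rho^\eps}\,b^\eps$ and $\sqrt{\rho^\eps}\,w^\eps$ on $(s,t)\times\Td\times\Td$ are at most those of $\sqrt\rho\,b$ and $\sqrt\rho\,w$. Their weak limit points agree with these functions on $\{\rho>0\}$, so they converge strongly to them. Since $\Ent(\rho^\eps_t)\to\Ent(\rho_t)$ for every $t>0$, we obtain \eqref{chain} in the limit.
\end{proof}

\end{document}
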